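\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{A Short Proof that dp-Minimal Theories have UDTFS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\begin{abstract}
 We give a short, elementary proof of Guingona's theorem that dp-minimal theories have uniform definability of types over finite sets (UDTFS). Given a type over a finite set, we take a strongest chain of splitting pairs, and we take it as short as possible. The first condition makes the type definable over the chain, and the second lets dp-minimality bound the length of the chain. The only outside tools are compactness and Ramsey's theorem.
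\end{abstract}

\maketitle

\section{Introduction}

For a stable formula $\varphi$, one formula defines every $\varphi$-type using parameters from the domain of that type. Uniform definability of types over finite sets (UDTFS) asks for this only when the domain is finite. Johnson and Laskowski \cite{JL} established it for weakly o-minimal theories, and Guingona \cite{G} extended it to all dp-minimal theories. This paper gives a simpler proof of Guingona's theorem.

The original proof builds a procedure for evaluating the type. It introduces a notion of deciding a formula by a perturbed subtype, proves an exchange lemma about such decisions, constructs a recursive family of minimal sequences, and checks by induction that the first sequence to give an answer gives the right one. Later proofs reach stronger conclusions, but depend on substantial combinatorial theorems. Chernikov and Simon \cite{CS} treat dependent theories using honest definitions and Matou\v{s}ek's $(p,q)$-theorem \cite{Mat}. Eshel and Kaplan \cite{EK} treat dependent formulas using a bound on teaching dimension \cite{CCT} together with the method of Moran and Yehudayoff \cite{MY}, which needs the minimax theorem and $\varepsilon$-approximations. Bays, Kaplan, and Simon \cite{BKS} combine the teaching bound with the $(p,q)$-theorem. The recent sample compression schemes of \cite{Cai} and \cite{Ch} also use the minimax theorem.

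Our argument needs neither a decision procedure nor any of these theorems. It is enough to find a set of bounded size over which the type does not split, and we find one by a single extremal choice. Among all chains of splitting pairs, take one that gives a strongest subtype, and then a shortest such chain. It cannot be extended, so the type does not split over it. No pair in it is redundant, so the type can be violated at any one pair alone. Splitting then gives a second violation at any later pair, and dp-minimality forbids long sequences with this property.

This choice, Lemma \ref{Lem_Chain}, is the contribution of the paper. Splitting, chains of splitting pairs, and their connection with definability go back to Shelah \cite{Sh}. The closest earlier use of such pairs that we know is in Guingona's paper \cite{G2}, which builds on \cite{Sh2} and uses a maximal configuration of pairs, allowed to lie outside the domain, to obtain an isolated extension of a type. The idea of exploiting finiteness through a strongest subtype comes from \cite{G}. So do the reduction to one variable (Lemma \ref{Lem_OneVar}) and the bound on TP-patterns (Proposition \ref{Prop_TP}), both of which we prove in full.

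\subsection{Definitions}

Throughout, $T$ is a complete theory, all tuples come from a monster model of $T$, and formulas have no parameters other than those displayed. We write $\varphi^1$ for $\varphi$ and $\varphi^0$ for $\neg\varphi$. Given a partitioned formula $\varphi(\ov{x}; \ov{y})$ and a set $B$ of tuples of the same length as $\ov{y}$, let $S_\varphi(B)$ be the set of all types
\[
 \tp_\varphi(\ov{a}/B) = \{ \varphi(\ov{x}; \ov{b})^t : \ov{b} \in B,\ t < 2,\ \models \varphi(\ov{a}; \ov{b})^t \}.
\]

\begin{defn}
 The formula $\varphi(\ov{x}; \ov{y})$ has \textit{UDTFS} if there is a formula $\psi(\ov{y}; \ov{z}_0, \dots, \ov{z}_{k-1})$, called a \textit{uniform definition} for $\varphi$, with the following property. Whenever $B$ is finite, $|B| \ge 2$, and $p \in S_\varphi(B)$, there is $\ov{\mathbf{d}} \in B^k$ such that
 \[
  \varphi(\ov{x}; \ov{b}) \in p \quad \Longleftrightarrow \quad \models \psi(\ov{b}; \ov{\mathbf{d}}) \qquad \text{for all } \ov{b} \in B.
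 \]
 The theory $T$ has UDTFS if all partitioned formulas do.
\end{defn}

\section{Basic properties of splitting and UDTFS}

In this section $T$ is arbitrary. Given $\varphi(\ov{x}; \ov{y})$, we always write
\[
 \theta(\ov{x}; \ov{y}, \ov{y}') = \varphi(\ov{x}; \ov{y}) \wedge \neg \varphi(\ov{x}; \ov{y}').
\]

\begin{defn}
 For a finite set $A$, write $\ov{b} \sim_A \ov{c}$ if, for all $q \in S_\varphi(A)$ and $t < 2$,
 \[
  q \cup \{ \varphi(\ov{x}; \ov{b})^t \} \text{ is consistent} \quad \Longleftrightarrow \quad q \cup \{ \varphi(\ov{x}; \ov{c})^t \} \text{ is consistent}.
 \]
 Let $p \in S_\varphi(B)$ and $A \subseteq B$. A \textit{splitting pair} for $p$ over $A$ is a pair $(\ov{b}, \ov{c}) \in B^2$ such that $\ov{b} \sim_A \ov{c}$ and $p \vdash \theta(\ov{x}; \ov{b}, \ov{c})$. If there is one, we say that $p$ \textit{splits} over $A$.
\end{defn}

\begin{lem}\label{Lem_Pair}
 Let $(\ov{b}, \ov{c})$ be a splitting pair for $p$ over $A$.
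 \begin{itemize}
  \item [(i)] It is a splitting pair for $p$ over every subset of $A$.
  \item [(ii)] If $\models \theta(\ov{a}; \ov{b}, \ov{c})$, then $\tp_\varphi(\ov{a}/A)$ is consistent with each of $\varphi(\ov{x}; \ov{c})$ and $\neg\varphi(\ov{x}; \ov{b})$. In particular, it is consistent with $\neg\theta(\ov{x}; \ov{b}, \ov{c})$.
 \end{itemize}
\end{lem}

\begin{proof}
 (i): A $\varphi$-type over a subset of $A$ is consistent with a formula exactly when one of its extensions in $S_\varphi(A)$ is.

 (ii): The tuple $\ov{a}$ witnesses consistency with $\varphi(\ov{x}; \ov{b})$ and with $\neg\varphi(\ov{x}; \ov{c})$. Now use $\ov{b} \sim_A \ov{c}$.
\end{proof}

A type that does not split over $A$ is defined by a union of $\sim_A$-classes. The next lemma writes this down uniformly.

\begin{lem}\label{Lem_NonSplit}
 Let $N \ge 1$. Suppose that, for all finite $B$ and all $p \in S_\varphi(B)$, there is $A \subseteq B$ with $|A| \le N$ over which $p$ does not split. Then $\varphi$ has UDTFS.
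\end{lem}

\begin{proof}
 Let $\ov{\mathbf{z}} = (\ov{z}_0, \dots, \ov{z}_{N-1})$, and let $E(\ov{y}, \ov{w}; \ov{\mathbf{z}})$ say that each of the formulas
 \[
  \exists \ov{x} \Big( \varphi(\ov{x}; \ov{y})^t \wedge \bigwedge_{i < N} \varphi(\ov{x}; \ov{z}_i)^{s(i)} \Big) \qquad (t < 2,\ s \in {}^N 2)
 \]
 keeps its truth value when $\ov{y}$ is replaced by $\ov{w}$. If $\ov{\mathbf{z}}$ lists $A$, possibly with repetitions, then $E$ defines $\sim_A$. This is an equivalence relation with at most $M = 2^{2^{N+1}}$ classes. We claim that
 \[
  \psi(\ov{y}; \ov{\mathbf{z}}, \ov{w}_0, \dots, \ov{w}_{M-1}, \ov{u}, \ov{v}) = \Big( \ov{u} \neq \ov{v} \wedge \bigvee_{j < M} E(\ov{y}, \ov{w}_j; \ov{\mathbf{z}}) \Big)
 \]
 is a uniform definition for $\varphi$.

 Given $p \in S_\varphi(B)$ with $B$ finite and $|B| \ge 2$, take $A$ as in the hypothesis. By Lemma \ref{Lem_Pair} (i) we may assume $A \neq \emptyset$, and we let $\ov{\mathbf{z}}$ list $A$. The set $B^+ = \{ \ov{b} \in B : \varphi(\ov{x}; \ov{b}) \in p \}$ is a union of $\sim_A$-classes of $B$. If it is empty, take $\ov{u} = \ov{v}$ and the $\ov{w}_j$ arbitrarily in $B$. Otherwise take $\ov{u} \neq \ov{v}$ in $B$, and let the $\ov{w}_j \in B^+$ represent all of these classes.
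\end{proof}

We also need Guingona's reduction to one variable \cite[Lemma 2.6]{G}.

\begin{lem}\label{Lem_OneVar}
 If every formula $\varphi(x; \ov{y})$ with $x$ a single variable has UDTFS, then so does $T$.
\end{lem}

\begin{proof}
 We induct on the number of variables before the semicolon. Consider $\varphi(\ov{x}, x'; \ov{y})$. By induction, $\varphi(\ov{x}; x' \ov{y})$ has a uniform definition $\psi(x' \ov{y}; w_0 \ov{z}_0, \dots, w_{k-1} \ov{z}_{k-1})$. Substitute $x'$ for every $w_i$ to get a formula $\psi'(x'; \ov{y}\, \ov{\mathbf{z}})$, and let $\gamma$ be a uniform definition for $\psi'$.

 Fix $\ov{a}$, $a'$, and a finite $B$ with $|B| \ge 2$. Apply $\psi$ to the type of $\ov{a}$ over $\{a'\} \times B$, obtaining parameters $\ov{\mathbf{d}} \in B^k$ for $\ov{\mathbf{z}}$. Then apply $\gamma$ to the $\psi'$-type of $a'$ over $B \times \{ \ov{\mathbf{d}} \}$, obtaining parameters $\ov{\mathbf{e}}$. For all $\ov{b} \in B$,
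 \[
  \models \varphi(\ov{a}, a'; \ov{b}) \quad \Longleftrightarrow \quad \models \psi'(a'; \ov{b}\, \ov{\mathbf{d}}) \quad \Longleftrightarrow \quad \models \gamma(\ov{b}\, \ov{\mathbf{d}}; \ov{\mathbf{e}}).
 \]
 Since $\ov{\mathbf{d}}\, \ov{\mathbf{e}}$ is a concatenation of a fixed number of members of $B$, repartitioning $\gamma$ gives a uniform definition for $\varphi(\ov{x}, x'; \ov{y})$.
\end{proof}

\section{dp-Minimal Theories}

Our goal is the following result, which is Theorem 3.1 of \cite{G}.

\begin{thm}[Guingona]\label{Thm_Main}
 Every dp-minimal theory has UDTFS.
\end{thm}

\begin{defn}
 An \textit{ICT pattern} consists of formulas $\chi(x; \ov{y})$ and $\chi'(x; \ov{z})$, with $x$ a single variable, and sequences $\langle \ov{f}_j : j < \omega \rangle$ and $\langle \ov{g}_j : j < \omega \rangle$, with the following property. For all $i, k < \omega$, some element satisfies $\chi(x; \ov{f}_j)$ exactly for $j = i$ and satisfies $\chi'(x; \ov{g}_j)$ exactly for $j = k$. The theory $T$ is \textit{dp-minimal} if it admits no such pattern.
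\end{defn}

\begin{defn}
 A sequence $\langle \ov{e}_j : j < n \rangle$ is a \textit{TP-pattern of length $n$} for a formula $\rho(x; \ov{z})$ if there are elements $a_{i,k}$, for $i < k < n$, such that
 \begin{equation}\label{Eq_TP}
  \models \rho(a_{i,k}; \ov{e}_j) \quad \Longleftrightarrow \quad j \in \{i, k\} \qquad \text{for all } j \le k.
 \end{equation}
\end{defn}

We use dp-minimality only through the next proposition, a finite form of one direction of \cite[Proposition 3.4]{G}.

\begin{prop}\label{Prop_TP}
 If $T$ is dp-minimal and $x$ is a single variable, then for each $\rho(x; \ov{z})$ there is a finite bound on the lengths of TP-patterns for $\rho$.
\end{prop}

\begin{proof}
 Suppose not, and fix $m \ge 1$. In a long TP-pattern, color each triple $i < k < j$ by the truth value of $\rho(a_{i,k}; \ov{e}_j)$. Condition \eqref{Eq_TP} passes to subsequences, so Ramsey's theorem gives a TP-pattern of length $4m$ on which the color is constant. Put
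 \[
  \chi(x; \ov{z}, \ov{z}') = \neg\rho(x; \ov{z}) \wedge \rho(x; \ov{z}'), \qquad \ov{f}_j = (\ov{e}_{2j}, \ov{e}_{2j+1}) \quad (j < 2m).
 \]
 For $i < k < 2m$, the element $a_{2i+1, 2k+1}$ satisfies $\chi(x; \ov{f}_j)$ exactly when $j \in \{i, k\}$. This follows from \eqref{Eq_TP} when $j \le k$, and from constancy of the color when $j > k$. So $\langle \ov{f}_j : j < m \rangle$ and $\langle \ov{f}_{m+j} : j < m \rangle$ satisfy the ICT condition for indices below $m$, with $\chi' = \chi$. As $\chi$ does not depend on $m$, compactness gives an ICT pattern, a contradiction.
\end{proof}

We now come to the main step, in which $T$ and $\varphi(\ov{x}; \ov{y})$ are arbitrary. Let $B$ be finite and $p \in S_\varphi(B)$.

\begin{defn}
 A \textit{splitting chain} for $p$ is a finite, possibly empty, sequence $\langle (\ov{b}_k, \ov{c}_k) : k < n \rangle$ in which each $(\ov{b}_k, \ov{c}_k)$ is a splitting pair for $p$ over $A_k$. Here $A_k = \{ \ov{b}_j, \ov{c}_j : j < k \}$ for $k \le n$.
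\end{defn}

\begin{lem}\label{Lem_Chain}
 There is a splitting chain $\langle (\ov{b}_k, \ov{c}_k) : k < n \rangle$ for $p$ such that
 \begin{itemize}
  \item [(i)] $p$ does not split over $A_n$, and
  \item [(ii)] for each $i < n$, some $\ov{a}_i$ satisfies $\theta(\ov{x}; \ov{b}_j, \ov{c}_j)$ for all $j < n$ with $j \neq i$, but not for $j = i$.
 \end{itemize}
\end{lem}

\begin{proof}
 For a splitting chain $\sigma$, let $X(\sigma)$ be the set defined by the conjunction of the formulas $\theta(\ov{x}; \ov{b}, \ov{c})$ for $(\ov{b}, \ov{c})$ in $\sigma$. Since $B$ is finite, only finitely many such sets occur. Choose $\sigma = \langle (\ov{b}_k, \ov{c}_k) : k < n \rangle$ with $X(\sigma)$ minimal under inclusion and, subject to that, with $n$ least.

 (i): Otherwise we can append a splitting pair $(\ov{b}, \ov{c})$ over $A_n$ to get a splitting chain $\sigma'$. By Lemma \ref{Lem_Pair} (ii), applied to a realization of $p$, some tuple realizes the restriction of $p$ to $A_n$ together with $\neg\theta(\ov{x}; \ov{b}, \ov{c})$. This tuple shows that $X(\sigma') \subsetneq X(\sigma)$, contradicting minimality.

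 (ii): By Lemma \ref{Lem_Pair} (i), deleting $(\ov{b}_i, \ov{c}_i)$ from $\sigma$ leaves a splitting chain $\sigma_i$. We have $X(\sigma_i) \supseteq X(\sigma)$, and the inclusion is strict because $n$ is least. Take $\ov{a}_i \in X(\sigma_i) \setminus X(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
 By Lemma \ref{Lem_OneVar}, we need only consider $\varphi(x; \ov{y})$ with $x$ a single variable. By Proposition \ref{Prop_TP}, some $K \ge 1$ bounds the lengths of TP-patterns for $\neg\theta$.

 Let $B$ be finite and $p \in S_\varphi(B)$, and take the chain and the elements $a_i$ from Lemma \ref{Lem_Chain}. For $i < k < n$ we have $\models \theta(a_i; \ov{b}_k, \ov{c}_k)$, so Lemma \ref{Lem_Pair} (ii) gives $a_{i,k}$ with
 \[
  \tp_\varphi(a_{i,k}/A_k) = \tp_\varphi(a_i/A_k) \qquad \text{and} \qquad \models \neg\theta(a_{i,k}; \ov{b}_k, \ov{c}_k).
 \]
 For $j \le k$, it follows that $\neg\theta(a_{i,k}; \ov{b}_j, \ov{c}_j)$ holds exactly when $j \in \{i, k\}$. The chain is therefore a TP-pattern for $\neg\theta$, and $n \le K$. Thus $p$ does not split over the set $A_n$, which has size at most $2K$. By Lemma \ref{Lem_NonSplit}, $\varphi$ has UDTFS.
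\end{proof}

The same chain also gives the local result \cite[Theorem 3.14]{G}, with the same numerical hypothesis.

\begin{thm}\label{Thm_Local}
 Let $T$ and $\varphi(\ov{x}; \ov{y})$ be arbitrary. Suppose that, for some $N \ge 1$, every $D$ of size $N$ satisfies $|S_\varphi(D)| \le N(N+1)/2$. Then for each finite $B$ and each $p \in S_\varphi(B)$, there is $A \subseteq B$ with $|A| \le 2N - 2$ over which $p$ does not split. In particular, $\varphi$ has UDTFS.
\end{thm}

\begin{proof}
 It is enough to show that the chain in Lemma \ref{Lem_Chain} has length $n < N$. Suppose $n \ge N$. For $i < N$, choose $\ov{d}_i \in \{ \ov{b}_i, \ov{c}_i \}$ at which the $\varphi$-type of $\ov{a}_i$ disagrees with $p$. That type agrees with $p$ at $\ov{d}_j$ for $j \neq i$, so $D = \{ \ov{d}_i : i < N \}$ has size $N$. For $i < k < N$, Lemma \ref{Lem_Pair} (ii) gives a tuple $\ov{a}_{i,k}$ whose $\varphi$-type agrees with that of $\ov{a}_i$ over $A_k$ and disagrees with $p$ at $\ov{d}_k$.

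 To each tuple, assign the set of $j < N$ such that its $\varphi$-type disagrees with $p$ at $\ov{d}_j$. A realization of $p$ receives $\emptyset$, the tuple $\ov{a}_i$ receives $\{i\}$, and $\ov{a}_{i,k}$ receives a set whose two least elements are $i$ and $k$. These sets are distinct, so $|S_\varphi(D)| \ge 1 + N + \binom{N}{2} > N(N+1)/2$, a contradiction.
\end{proof}

Since every $\sim_A$-class is definable over $A$, the type $p$ in Theorem \ref{Thm_Local} is definable over at most $2N - 2$ members of $B$, by one of finitely many formulas depending only on $\varphi$ and $N$. The corresponding bound from the construction in \cite{G} is factorial in $N$.

\section{Further Questions}

Lemma \ref{Lem_Chain} holds in every theory, but we obtain only two prescribed violations from it. A third would require control of $a_{i,k}$ at the pairs after the $k$th, and the lemma provides none. For this reason our argument does not recover the more general theorems of \cite{CS} and \cite{EK}.

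\begin{ques}
 Can a different extremal choice of splitting pairs prove UDTFS for all dependent formulas, without the minimax theorem or the $(p,q)$-theorem?
\end{ques}

\end{document}
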